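\documentclass[a4paper,UKenglish]{lipics-v2019}
\usepackage{amsmath,amssymb}
\nolinenumbers
\hideLIPIcs

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\lleq}{\mathrel{\triangleleft}}
\newcommand{\ip}[1]{\lfloor #1\rfloor}
\newcommand{\ins}[1]{\mathsf{#1}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\coNP}{\textsc{coNP}}
\newcommand{\NEXP}{\textsc{NExpTime}}
\newcommand{\coNEXP}{\textsc{coNExpTime}}

\title{The decidability frontier of reachability for updatable timed automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Updatable timed automata (UTA) extend timed automata with assignments
  such as $x:=x-1$ and $x:=y+2$. Their reachability problem is
  undecidable, and nearly all known decidable subclasses rest on a finite
  region equivalence or a finite simulation. We locate the border of
  decidability along two axes. First, we consider all classes obtained by
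  prescribing which clocks may be assigned to which, with what sign of
  offset, and which clocks may occur in upper bounds and in diagonal
  guards. We prove a dichotomy: a simple condition on the graph of
  assignments tells whether reachability is decidable for the class.
  Second, we settle the case of two clocks, one fewer than is known to
  give undecidability. Reachability is decidable for two-clock UTA with
  arbitrary guards and updates, and it is \coNEXP-complete. Both results
  yield decidable classes that have no finite simulation.
\end{abstract}

\section{Introduction}

A timed automaton~\cite{AD94} measures time with clocks, real variables
that all grow at unit rate. Its transitions compare clocks with constants
and reset them to $0$. Bouyer, Dufourd, Fleury and Petit~\cite{BDFP04}
added assignments such as $x:=c$ and $x:=y+c$, and called the resulting
model \emph{updatable timed automata (UTA)}. Subtraction is especially
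useful. It lets a scheduler discount the time during which a task was
preempted~\cite{FKPY07}.

The price is undecidability. Two clocks that can be decremented act as
the counters of a Minsky machine, while a third one keeps time from
passing~\cite{BDFP04}. Decidability is recovered by forbidding some kinds
of updates on all clocks~\cite{BDFP04}, or by subtracting only from
bounded values~\cite{FKPY07}.

Gastin, Mukherjee and Srivathsan~\cite{GMS19,GMS20} brought these cases
under one method. A static analysis propagates guards backwards through
updates. If it produces finitely many constraints, they define a finite
simulation, which makes the enumeration of zones terminate. The authors
observe that this covers every decidable class known to them, and propose
it as a way of finding more. When the analysis diverges, however, it does
not tell us whether the problem is undecidable or merely needs another
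algorithm. So the underlying question remains: which classes of UTA have
a decidable reachability problem?

\subparagraph{Contributions.}
We answer this question for two natural ways of defining a class.

The first is to give each clock its own permissions. A \emph{profile}
lists the allowed assignments $x:=y+c$ together with the allowed signs of
$c$, the clocks that may be bounded from above, and the pairs of clocks
that may be compared. Ordinary clocks and bounded subtraction are always
available. We determine, for every profile, whether reachability is
decidable (Theorem~\ref{thm:dichotomy}). Roughly, a clock is a
\emph{counter} if its value can flow into a cycle of assignments that
decreases it. The counter is \emph{exact} if the value can then flow into
an upper bound, and \emph{lossy} otherwise. Reachability is decidable if
and only if no value that can be shifted repeatedly flows into a diagonal
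guard, and either all counters are lossy, or there is one exact counter
and at most one lossy counter.

The second way is to bound the number of clocks. To our knowledge the
case of two clocks had not been settled. We show that it is decidable
with no restriction on guards or updates, even for the nondeterministic
updates of~\cite{BDFP04}. It is \coNEXP-complete
(Theorem~\ref{thm:two}), whereas two-clock timed automata are
\textsc{Pspace}-complete~\cite{FJ15}. The complement class appears
because it is \emph{un}reachability that has short certificates. These
are inductive invariants described by a list of thresholds.

\subparagraph{Related work.}
Wen, Li and Yuen~\cite{WLY15} proved decidability for diagonal-free
automata with a single updatable clock, by a reduction to one-counter
automata. For timed automata with additive guards, two clocks are
decidable~\cite{BD00} and three were recently shown to be
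undecidable~\cite{Add26}.

Our decidable classes lead to two-counter machines in which one counter
is unreliable. Finkel, Leroux and Sutre~\cite{FLS18} proved that
reachability is decidable with one tested and one reset counter; see also
\cite{LS20}. Decidability for two clocks follows from their theorem once
our reduction is in place. We need in addition an instruction that copies
one counter to the other, and a complexity bound, so we prove what we
use. Our treatment of copies follows their idea of relations that are
closed under shifts. Our upper bound starts from the flattening theorem
of Blondin et al.~\cite{BFGHM15}, and perturbs the exponents of cycles in
the manner of~\cite{ELT16}.

On the negative side, we detect losses by a conservation law, as is done
for reset nets~\cite{AK76,DFS98}. Our lower bound uses the idea of
Fearnley and Jurdzi\'nski~\cite{FJ15} of keeping a stack in the digits of
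a bounded counter. It also uses the fact that monotone inequalities with
rounding can constrain residues, which goes back to
Lagarias~\cite{Lag85}.

\subparagraph{Organization.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:dichotomy}
proves the dichotomy, and Section~\ref{sec:applications} applies it to
old and new classes. Section~\ref{sec:two} reduces two-clock UTA to
counter machines, and Section~\ref{sec:complexity} determines their
complexity. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a finite set of clocks. A \emph{valuation} is a map
$v\colon X\to\mathbb{R}_{\ge0}$. A \emph{guard} is a conjunction of
\emph{upper bounds} $x\lleq c$, \emph{lower bounds} $c\lleq x$ and
\emph{diagonal constraints} $x-y\lleq c$, where $c\in\Int$ and
${\lleq}\in\{<,\le\}$. An \emph{update} $up$ gives each clock $x$ an
assignment $x:=c$ with $c\in\Nat$, or $x:=y+c$ with $y\in X$ and
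$c\in\Int$. The assignments are simultaneous, and $up(v)$ is undefined if
one of them yields a negative value.

\begin{definition}[UTA]
  A UTA consists of finite sets of states and clocks, an initial state,
  accepting states, and finitely many transitions $(q,g,up,q')$, where
  $g$ is a guard and $up$ is an update.
\end{definition}

A run starts in the initial state with all clocks at $0$. From $(q,v)$ it
can wait any $\delta\ge0$ and reach $(q,v+\delta)$. It can also take a
transition $(q,g,up,q')$ to $(q',up(v))$, if $v$ satisfies $g$ and
$up(v)$ is defined. The \emph{reachability problem} asks whether some run
visits an accepting state.

\subparagraph{Cells.}
The \emph{type} of a valuation is the total preorder formed by $0$ and
the fractional parts of the clocks. Its \emph{cell} is its type together
with its integer parts $\ip{v}\in\Nat^X$. Cells are the regions
of~\cite{AD94} with no maximal constant. Valuations in the same cell can
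match each other's delays and transitions, and they arrive in the same
cells. So reachability can be studied in the infinite \emph{cell graph},
whose nodes are pairs of a state and a cell. Its edges are the
transitions and the \emph{time steps} from a cell to the next one. A time
step changes the type and adds to $\ip{v}$ a vector in $\{0,1\}^X$ that
depends only on the type.

\subparagraph{Counter machines.}
A \emph{half-lossy machine} has finitely many states and two counters
$d,m$ over $\Nat$. A transition tests $d=0$, tests $m=0$, or adds a
vector in $\{-1,0,1\}^2$ to $(d,m)$. Every state has a loop that adds
$(0,-1)$, called a \emph{loss}. A machine \emph{with copy} may also use
the instruction $m:=d$. Configurations are written $(q,d,m)$. A run is
\emph{test-free} if it only adds vectors.

A \emph{scheme} is an expression
$\alpha_0\beta_1^*\alpha_1\cdots\beta_k^*\alpha_k$, where
$\alpha_0\beta_1\alpha_1\cdots\beta_k\alpha_k$ is a path and the
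$\beta_i$ are cycles, possibly empty. The length of this path is the
\emph{size} of the scheme. A run \emph{follows} the scheme if its path
matches the expression. To \emph{replace} a run means to give another run
with the same first and last configuration.

\begin{theorem}[{\cite[Theorem~1]{BFGHM15}}]\label{thm:flat}
  There is a polynomial $L$ such that, in a machine with $n$ states,
  every test-free run can be replaced by a test-free run that follows a
  scheme of size at most $L(n)$.
\end{theorem}

We call a set \emph{definable} if it is definable in Presburger
arithmetic. By Theorem~\ref{thm:flat}, test-free reachability is a
definable relation. We shall use the following principle, as
in~\cite{Ler10}. Suppose that the steps of a system are effectively
definable, and that an unreachable target is always excluded by some
definable inductive invariant. Then reachability is decidable, by
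enumerating runs and formulas in parallel.

\section{A dichotomy based on the flow of clock values}\label{sec:dichotomy}

We start with an example. Suppose that a clock $x$ can be decremented
without bound. If $x$ occurs in no upper bound and no diagonal
constraint, a larger value of $x$ is never worse than a smaller one. If
$x$ can be tested for zero, it is a true counter. Now add a clock $y$
that is never decremented and never tested, but can be copied into $x$.
With an ordinary clock to measure delays, we can execute
\[
  y:=0;\quad \ins{repeat}\ \{\ins{wait}\ 2;\ x:=x-3\};\quad
  \ins{test}\ x=0;\quad x:=y .
\]
Here and below, $\ins{repeat}$ runs its body any number of times. This
program doubles $x$, so $y$ is as good as a second counter. What matters
about a clock is therefore where its value can flow.

Call an assignment \emph{bounded} if it is $x:=c$, or if it is $x:=y+c$
and the guard of its transition contains an upper bound on $y$.

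\begin{definition}[Profiles]
  A \emph{profile} $\Pi$ consists of a finite directed graph $(S,E)$,
  sets of edges $E^+,E^-\subseteq E$, a set $U\subseteq S$, and a set $D$
  of two-element subsets of $S$. A UTA \emph{conforms} to $\Pi$ if its
  clocks are those of $S$ and any number of further \emph{ordinary}
  clocks, and the following hold.
  \begin{itemize}
  \item Every assignment is bounded, or is $x:=x$, or is $x:=y+c$ with
    $(y,x)\in E$. In the last case $c>0$ requires $(y,x)\in E^+$, and
    $c<0$ requires $(y,x)\in E^-$.
  \item Every upper bound is on an ordinary clock or on a clock of $U$.
  \item Every diagonal constraint compares two ordinary clocks or a pair
    in $D$.
  \end{itemize}
\end{definition}

Lower bounds are unrestricted. Every UTA conforms to some profile. We say
that $x$ \emph{reaches} $y$ if $(S,E)$ has a path, possibly empty, from
$x$ to $y$. A strongly connected component is \emph{decreasing} if it
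contains an edge of $E^-$, and \emph{increasing} if it contains an edge
of $E^+$.

\begin{definition}[Tame profiles]
  A clock is a \emph{counter} if it reaches a decreasing component. It is
  \emph{exact} if it reaches a decreasing component that reaches $U$. The
  other counters are \emph{lossy}. A pair in $D$ is \emph{unstable} if a
  decreasing or increasing component reaches one of its two clocks.

  A profile is \emph{tame} if no pair is unstable, and either no counter
  is exact, or there is just one exact counter and at most one lossy
  counter.
\end{definition}

\begin{theorem}\label{thm:dichotomy}
  Reachability for the UTA that conform to a profile $\Pi$ is decidable
  if and only if $\Pi$ is tame. A single algorithm works for all tame
  profiles. For the other profiles, one ordinary clock suffices for
  undecidability.
\end{theorem}

\subparagraph{Tame profiles.}
We first treat the machines to which the hardest tame profiles reduce.

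\begin{lemma}\label{lem:copy}
  In a half-lossy machine with copy, the set of configurations reachable
  from $(q_0,0,0)$ is definable. Hence reachability is decidable.
\end{lemma}
\begin{proof}
  By inserting losses, we may assume that copies are executed only when
  $m=0$. Call the copies and the tests of $m$ the \emph{$m$-steps}. Let
  $A$ be the set of reachable configurations with $d=0$. For each state
  its values of $m$ form a downward closed set, so $A$ is definable. Let
  $B_q=\{d\mid (q,d,0)\text{ is reachable}\}$. Every reachable
  configuration is obtained by a test-free run, either from $A$ or from
  the result of an $m$-step applied to some $(q,d,0)$ with $d\in B_q$. So
  it suffices to show that each $B_q$ is definable.

  Write $(p,d)\rightsquigarrow(q,d')$ if one $m$-step followed by a
  test-free run leads from $(p,d,0)$ to $(q,d',0)$. This relation is
  definable. It is preserved when $d$ and $d'$ are both increased by $1$,
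  since the extra unit obtained by a copy can be lost at once. The pairs
  $(q,d)$ with $d\in B_q$ form the closure under $\rightsquigarrow$ of a
  definable set $I$, namely of the pairs obtained from $A$ by a test-free
  run.

  Call $q$ \emph{periodic} if $(q,d_0)\rightsquigarrow^*(q,d_0+k)$ for
  some $d_0$ and some $k\ne0$. Then $d\in B_q$ and $d\ge d_0$ imply
  $d+k\in B_q$. So membership in $B_q$ is eventually constant on each
  residue class modulo $|k|$, and $B_q$ is definable.

  A shortest $\rightsquigarrow$-sequence from $I$ to a given pair visits
  each state that is not periodic at most once. Thus every $(q,d)$ with
  $d\in B_q$ is obtained in boundedly many steps, either from $I$ or from
  a pair $(p,d')$ with $p$ periodic and $d'\in B_p$. This shows that all
  the sets $B_q$ are definable.
\end{proof}

Fix a tame profile and a conforming UTA with $n$ clocks, whose constants
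have absolute value at most $M\ge1$. Add the ordinary clocks to $S$ and
$U$, and all pairs of them to $D$. The profile remains tame. Call a clock
\emph{compared} if it reaches a member of a pair in $D$, and
\emph{sensitive} if it is compared or reaches $U$. Let $Z$ be the union
of the decreasing components.

For a compared clock $x$, let $\rho(x)$ be the largest number of edges of
$E^+\cup E^-$ on a walk that starts in $x$ and stays among compared
clocks. Since no pair is unstable, none of these edges lies on a cycle,
and $\rho(x)<n$. For $x\notin Z$, let $\sigma(x)<n$ be the largest number
of edges of $E^-$ on a walk that starts in $x$ and avoids $Z$. For
$x\in Z$, let $\sigma(x)=n$. Put
\[
  \Delta=\{x-y\lleq c\mid x,y\text{ compared},\ |c|\le(1+\rho(x)+\rho(y))M\},
  \qquad L_x=(2n+4+\sigma(x))M .
\]
These sets of constraints play the role of the static analysis
of~\cite{GMS20}. The \emph{view} of a cell consists of its type, the
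truth values of $\Delta$, and the \emph{capped values}
$\min(\ip{v(x)},L_x)$.

For two cells we write $v\preceq v'$ if $\ip{v}\le\ip{v'}$ pointwise and
they agree on the type, on $\Delta$, on the capped values of the
sensitive clocks, and on the integer parts of the sensitive clocks in
$Z$.

\begin{lemma}\label{lem:view}
  The view determines which transitions are enabled. After a transition
  or a time step, it determines the new type, the new truth values of
  $\Delta$, and the new capped values of the clocks outside $Z$.
  Moreover, $\preceq$ is a simulation on the cell graph.
\end{lemma}
\begin{proof}
  The claims about time steps are clear, because time does not affect
  diagonal constraints. The view decides every guard, and it decides
  whether an update is defined. The new type depends only on the old one.

  After a bounded assignment to $x$, the integer part of $x$ is known.
  For any other assignment $x:=y+c$ with $x\notin Z$, we have
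  $L_y\ge L_x$, and $L_y\ge L_x+M$ if $c<0$. So the capped value of $y$
  determines the new capped value of $x$.

  Consider $x-x'\lleq c$ in $\Delta$. If neither of the assignments to
  $x$ and $x'$ is bounded, substituting them gives a constraint in
  $\Delta$, by the definition of $\rho$. If one is bounded, it produces a
  value of at most $2M$ whose integer part is known. The integer part of
  the other value is either known too, or at least $(2n+3)M$. As
  $|c|<2nM$ and the type is known, the constraint is decided in both
  cases.

  Now let $v\preceq v'$. Upper bounds and diagonal guards mention only
  sensitive clocks, and sensitive clocks are assigned only from sensitive
  clocks or constants. So the argument above shows that $v$ and $v'$
  satisfy the same upper bounds and diagonal guards. It also shows that
  after a step they still agree on the type, on $\Delta$, and on the
  capped values of the sensitive clocks outside $Z$.

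  A sensitive clock in $Z$ is exact, since no pair is unstable. It is
  then the only exact counter, and it has no edge from another clock. So
  its integer part stays the same on both sides. Finally, lower bounds,
  the definedness of an update and the new integer parts are all monotone
  in $\ip{v}$.
\end{proof}

\begin{proposition}
  Reachability is decidable for UTA that conform to a tame profile.
\end{proposition}
\begin{proof}
  Suppose first that no counter is exact. Then no sensitive clock is in
  $Z$. So there are finitely many definable classes of cells, and
  $\preceq$ is the pointwise order within each class. By
  Lemma~\ref{lem:view}, the set of nodes from which an accepting state is
  reachable is upward closed. By Dickson's lemma it is definable, and its
  complement is a definable inductive invariant.

  Suppose now that $x$ is the exact counter and $y$ is the lossy one. (If
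  there is no lossy counter, omit $y$.) A clock that reaches $x$ is
  exact, so $x$ has no edge from another clock. Hence $\{x\}$ and $\{y\}$
  are the decreasing components. The only other clock that can have an
  edge to $y$ is $x$, and $y$ is not sensitive.

  Build a machine with $d=\ip{v(x)}$ and $m=\ip{v(y)}$, which keeps the
  rest of the view in its state. To simulate a step, it reads the capped
  values of $d$ and $m$ by subtracting, testing and adding back. It then
  updates its state by Lemma~\ref{lem:view}. Last, it shifts each counter
  or sets it to a constant, or performs $m:=d+c$.

  Without losses this machine simulates the cell graph exactly. A
  simulated step with losses amounts to lowering $y$ by an integer before
  and after a correct step. Lowering $y$ gives a $\preceq$-smaller cell,
  so losses make no new state of the UTA reachable. We conclude by
  Lemma~\ref{lem:copy}.
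\end{proof}

\subparagraph{The other profiles.}
We use one ordinary clock, which every transition compares with a
constant and resets. This allows us to write programs in which time
passes only in instructions $\ins{wait}\ c$.

\begin{lemma}\label{lem:derived}
  \begin{enumerate}
  \item If $x$ lies in a decreasing component, then $x:=x-c$ can be
    programmed for every $c\in\Nat$, with no effect on other clocks. The
    same holds for an increasing component and $x:=x+c$.
  \item If $x$ reaches $U$, the test $x=0$ can be programmed so that it
    overwrites only clocks that are reached by $x$ and lie outside its
    component.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Given a simple cycle, a single update can copy each of its clocks to
  the next one. This \emph{rotation} permutes the values, and it is
  undone by repeating it. Every edge of a component lies on a simple
  cycle. So rotations can bring the value of $x$ to any clock of its
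  component.

  For (1), bring it to the source of an edge of $E^-$ or $E^+$ in the
  component. Rotate once more with the offset on that edge, and undo all
  the permutations. For (2), take a simple path from $x$ to $U$, and
  bring the value to the last clock of this path inside the component.
  Copy it along the rest of the path, test it, and undo the permutations.
\end{proof}

We reduce from state reachability in machines with one register,
initially $1$, whose instructions have the form
\[
  ak+r\ \longmapsto\ bk+s \qquad (0\le r<a<b,\ \ r\le s).
\]
Such an instruction is enabled when the register is $ak+r$ for some
$k\in\Nat$. This problem is undecidable~\cite{Min67}. Indeed, encode two
counters by a number $2^{c_1}3^{c_2}5^{j}$ with $j$ arbitrary. For
$p\in\{2,3\}$, an increment is $k\mapsto5pk$, a decrement is
$pk\mapsto5k$, and a zero test is $pk+r\mapsto5pk+5r$ with $0<r<p$.

\begin{proposition}\label{prop:unstable}
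  Reachability is undecidable for a profile with an unstable pair.
\end{proposition}
\begin{proof}
  Take a shortest path from a clock $u$ in a decreasing or increasing
  component to the pair. Name the pair $\{x,y\}$ so that the path ends in
  $x$. The path avoids $y$. By copying along it, we can test the value of
  $u-y$ without changing $u$ or $y$. Start with $\ins{wait}\ 1$. If $u$
  can be decreased, keep the register in $u$ and use
  \[
    y:=0;\quad \ins{repeat}\ \{\ins{wait}\ b;\ u:=u-a\};\quad
    \ins{test}\ u-y=r;\quad \ins{wait}\ s-r .
  \]
  If $u$ can be increased, keep the register in $y$ and use
  \[
    u:=0;\quad \ins{repeat}\ \{\ins{wait}\ b-a;\ u:=u+a\};\quad
    \ins{test}\ y-u=r;\quad \ins{wait}\ s-r .
  \]
  In both programs, the test succeeds after $k$ rounds exactly when the
  register was $ak+r$. The register ends with the value $bk+s$.
\end{proof}

\begin{proposition}
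  Reachability is undecidable for a profile with at least two exact
  counters, or with one exact counter and at least two lossy counters.
\end{proposition}
\begin{proof}
  We choose clocks $u\ne y$ such that $u$ is in a decreasing component,
  and either $(y,u)\in E$ or $y$ is in a decreasing component too. The
  register is kept in $u$, with $y=0$ between instructions. Start with
  $\ins{wait}\ 1;\ y:=0$.

  Let $\ins{add}(y,c)$ be $\ins{wait}\ c;\ u:=u-c$, which adds $c$ to $y$
  and leaves $u$ unchanged. When $y$ can be decreased, define
  $\ins{add}(u,c)$ symmetrically. Suppose for the moment that
  $\ins{sub}(w,c)$ subtracts $c$ from $w$, and that $\ins{clear}(w)$
  tests $w=0$. Then the instruction $ak+r\mapsto bk+s$ is implemented by
  \[
    \ins{repeat}\ \{\ins{add}(y,b);\ \ins{sub}(u,a)\};\quad
    \ins{add}(y,s);\quad \ins{sub}(u,r);\quad \ins{clear}(u);\quad
    \ins{move}.
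  \]
  Here $\ins{move}$ is $u:=y;\ y:=0$ if $(y,u)\in E$. Otherwise it is
  $\ins{repeat}\ \{\ins{add}(u,1);\ \ins{sub}(y,1)\};\ \ins{clear}(y)$.

  \emph{(Two exact counters.)} Let $Z'$ be the union of the decreasing
  components that reach $U$. If some $u\in Z'$ has an edge from a clock
  $y\ne u$, take these two clocks. The test of Lemma~\ref{lem:derived} on
  $u$ does not overwrite $y$, since $y$ reaches $u$. Otherwise, every
  exact counter is in $Z'$ and has no edge from another clock. Take any
  two of them. Testing one does not overwrite the other. In both cases
  the program is available as described.

  \emph{(One exact counter $x$, at least two lossy ones.)} The clock $x$
  lies in a decreasing component and reaches $U$. A path from a lossy
  counter to a decreasing component consists of lossy counters. So either
  two lossy counters lie in decreasing components, or one does and has an
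  edge from another lossy counter. This gives $u$ and $y$, both different
  from $x$.

  Now let $\ins{sub}(w,c)$ subtract $c$ from both $w$ and $x$, and let
  $\ins{clear}(w)$ be the reset $w:=0$. At the target state append
  $\ins{repeat}\ \{\ins{sub}(u,1)\};\ \ins{test}\ x=0$. The quantity
  $x-u-y$ is $0$ after the initialisation. It is increased by
  $\ins{clear}(w)$ by the value of $w$, and is preserved by all the other
  instructions. When the final test succeeds it is at most $0$. So every
  $\ins{clear}$ was applied to a clock with value $0$, and the simulation
  was faithful. Conversely, a faithful simulation keeps $x=u+y$ and
  passes the final test.
\end{proof}

This completes the proof of Theorem~\ref{thm:dichotomy}.

\section{Applications of the dichotomy}\label{sec:applications}

\subparagraph{Known classes.}
The empty profile already allows diagonal guards and syntactically
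bounded subtraction~\cite{FKPY07,GMS20}. The decidable classes
of~\cite{BDFP04} with deterministic updates are given by $E^-=D=\emptyset$
and by $E^+=E^-=\emptyset$. None of these profiles has a counter. A
single clock with a self-loop in $E^+\cap E^-$ gives a class with one
updatable clock, as in~\cite{WLY15}. By Theorem~\ref{thm:dichotomy}, when
such a clock is tested from above, decidability is lost as soon as it may
receive an unbounded copy of another clock, or be compared with one.

\subparagraph{New classes.}
Any number of clocks may be decremented without bound and copied to each
other, provided their values never reach an upper bound or a diagonal
guard. Such clocks model credit that accrues with time and is spent by
actions. One credit clock can also coexist with a clock that is both
decremented and tested, such as the lateness of a periodic task with an
unbounded backlog. Two credit clocks cannot.

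\subparagraph{Beyond finite simulations.}
Consider a UTA with clocks $x,y$. The initial state has a loop
$x:=x+1$ and an edge to a state $q$. The state $q$ has a loop $x:=x-1$
and an exit guarded by $x\le0\wedge y\le0$. All the zones $x-y=k$ with
$k\in\Nat$ are reachable in $q$. From the $k$-th zone, the exit is
possible after exactly $k$ turns of the loop, and after no other number.
So none of these zones simulates another, and the automaton has no finite
simulation in the sense of~\cite{GMS20}. Yet it conforms to a tame
profile, and it has only two clocks.

\section{Decidability with two clocks}\label{sec:two}

The smallest automata of Proposition~\ref{prop:unstable} have three
clocks, one of which only controls time. With two clocks $x,y$ there is
none to spare. The difference $x-y$ is unaffected by delays and is a
reliable counter. The minimum of $x$ and $y$, on the other hand, can grow
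unnoticed. We show that this remains true for all updates.

In this section and the next, a transition may be labelled by any
conjunction of constraints $z-z'\lleq c$ with
$z,z'\in\{0,x,y,x',y'\}$, where $x',y'$ are the new, nonnegative, values.
This includes guards, updates, and the nondeterministic updates
of~\cite{BDFP04}. The cell graph is still correct. Indeed, two valuations
in the same cell are related by an increasing bijection of $\mathbb{R}$
that fixes $0$ and commutes with adding $1$, and such a bijection
preserves all these constraints.

\begin{theorem}\label{thm:two}
  Reachability for UTA with two clocks is decidable. It is
  \coNEXP-complete when constants are written in binary, and
  \coNP-complete when they are written in unary. The lower bounds need
  only assignments of the form $x:=x+c$ and $y:=y+c$.
\end{theorem}

Decidability follows from Lemma~\ref{lem:copy} and the next proposition.

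\begin{proposition}\label{prop:reduction}
  Given a two-clock UTA with constants of absolute value at most $M$, one
  can build a half-lossy machine without copy such that the UTA reaches
  an accepting state iff the machine has a run from $(q_{in},0,0)$ to
  $(q_{out},0,0)$. The construction takes time polynomial in $M$ and the
  size of the UTA.
\end{proposition}
\begin{proof}
  \emph{Integer parts.} Keep the type in the state, and write $i,j$ for
  the integer parts of $x,y$. Fix the order of the fractional parts of
  $0,x,y,x',y'$. A transition then becomes a conjunction of constraints
  $z-z'\le c$ on $0,i,j,i',j'$, with $|c|\le M+1$. Time steps have the
  same form. So the cell graph is given by finitely many relations of
  this form. Adding $1$ to both $i$ and $j$ is always possible, by a
  delay of one time unit.

  We represent $(i,j)$ by $d=|i-j|$ and $m=\min(i,j)$, and record in the
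  state which of the two is larger. If they are equal, either choice is
  allowed.

  \emph{Patterns.} Sort the numbers $0,i,j,i',j'$, with $0$ first and
  other ties broken arbitrarily. There are four gaps between neighbours.
  A \emph{pattern} gives the order, and says of each gap either that it
  has a given value at most $M+1$, or that it is \emph{large}. A large
  gap equals $M+2+t$, where its \emph{excess} $t\in\Nat$ is arbitrary.
  The pattern determines whether a relation holds. So each relation is a
  union of $O((M+1)^4)$ patterns, and it suffices to implement one
  pattern.

  The \emph{old label} of a gap is $m$ if the gap lies below $i$ and $j$,
  $d$ if it lies between them, and $*$ if it lies above both. The
  \emph{new label} is defined in the same way from $i',j'$. The old value
  of a counter is the sum of the gaps having it as old label. This is a
  fixed amount plus the excesses of the large ones among these gaps. The
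  same holds for new values and new labels.

  Say that the pattern \emph{has} $\lambda\to\lambda'$ if some large gap
  has old label $\lambda$ and new label $\lambda'$. From bottom to top,
  both labels run through $m,d,*$ in this order. So no pattern has both
  $m\to d$ and $d\to m$. The pattern is therefore implemented exactly by
  the following program.
  \begin{enumerate}
  \item Subtract the old fixed amounts. If the pattern has $m\to*$,
    decrement $m$ any number of times. Do likewise for $d\to*$.
  \item If it has $d\to m$, test $m=0$, move any number of units from $d$
    to $m$, and test $d=0$. Otherwise test $d=0$, move any number of
    units from $m$ to $d$ provided it has $m\to d$, and test $m=0$. In
    both cases omit the test of $m$ if it has $m\to m$, and the test of
    $d$ if it has $d\to d$.
  \item If it has $*\to m$, increment $m$ any number of times. Do
    likewise for $*\to d$. Add the new fixed amounts.
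  \end{enumerate}

  \emph{Gains and losses.} Add to every state a loop that increments $m$.
  In each program, all decrements of $m$ come before the place where $m$
  may be tested, and all increments come after it. An extra increment
  before that place can thus be moved to the start of the program, and
  one after it to the end. There it corresponds to a delay. So the loops
  do not change which nodes of the cell graph are reachable.

  Finally, reverse all transitions and negate their vectors. The new
  loops become losses. Add a state $q_{in}$ that sets both counters to
  arbitrary values and enters any accepting state. Let $q_{out}$ be the
  former initial state.
\end{proof}

\section{Complexity with two clocks}\label{sec:complexity}

Fix a half-lossy machine without copy, with $n$ states. For the upper
bound, we show that a run can be cut at configurations where $d$ is
small, in such a way that each part has a very simple shape. The values
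of $m$ at such configurations then give an invariant. ``Polynomial''
means bounded by a fixed polynomial in $n$.

Let $L=L(n)\ge1$ be given by Theorem~\ref{thm:flat}. Put $C=2L^2$ and
$H=3CL$. A configuration is on the \emph{border} if $\min(d,m)\le H$.

\begin{lemma}\label{lem:cut}
  A test-free run between border configurations can be replaced by a
  concatenation of test-free runs between border configurations, each
  following a scheme of size at most $H$ with at most two cycles.
\end{lemma}
\begin{proof}
  Replace the run by one with path
  $\alpha_0\beta_1^{e_1}\alpha_1\cdots\beta_k^{e_k}\alpha_k$, for a
  scheme of size at most $L$. Choose $(e_1,\dots,e_k)$ lexicographically
  minimal. Call a block $\beta_i^{e_i}$ \emph{heavy} if $e_i>C$. If each
  heavy cycle is counted only once, the path has length at most $CL$.

  Let $i<j<l$ be consecutive heavy blocks. We claim that block $i$ or
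  block $j$ ends on the border. By Cramer's rule, the effects of the
  three cycles satisfy a nontrivial linear relation with integer
  coefficients of absolute value at most $C$. Choose its sign so that the
  first nonzero coefficient is negative, and add the coefficients to
  $e_i,e_j,e_l$. The exponents stay positive and the total effect is the
  same.

  The new path is unchanged up to the first iteration of $\beta_i$, and
  from the last iteration of $\beta_l$ on. The ends of blocks $i$ and $j$
  move by at most $CL$ in each coordinate. From the last iteration of
  $\beta_i$ to the first of $\beta_j$, the path stays within $CL$ of the
  end of block $i$. The same holds for blocks $j$ and $l$. If the claim
  fails, the counters are therefore nonnegative on these stretches. They
  are nonnegative throughout a block as soon as they are in its first and
  last iterations. So the new path is a run, which contradicts
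  minimality.

  Cut the run after each heavy block that ends on the border. By the
  claim, each part contains at most two heavy blocks.
\end{proof}

The parts in which $d$ is large at both ends have $m\le H$ at both ends.
We want them to behave like steps of a one-counter machine.

\begin{definition}[Springs]
  Let $m,m'\le R$. A \emph{spring} of size $R$ from $(p,m)$ to $(q,m')$
  is a family of paths $\pi_t=\alpha\beta^t\gamma\delta^t\eta$, for
  $t\in\Nat$, where $\beta,\delta$ are cycles and
  $|\alpha\beta\gamma\delta\eta|\le R$, with the following property. Let
  $c$ and $g$ be the effects on $d$ of $\alpha\gamma\eta$ and of
  $\beta\delta$. Then $\pi_t$ leads from $(p,d,m)$ to $(q,d+c+tg,m')$
  whenever $d\ge R$ and $d+c+tg\ge R$.
\end{definition}

A run \emph{follows} the spring if it goes from some $(p,d,m)$ to some
$(q,d',m')$ along some $\pi_t$. Let $a$ and $b$ be the effects of $\beta$
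and $\delta$ on $d$. Unless $a<0<b$, the value of $d$ along $\pi_t$ never
falls more than $R$ below the smaller of its first and last values. In
that case a test-free family is a spring as soon as every $\pi_t$ takes
$m$ to $m'$ and keeps this counter nonnegative.

\begin{lemma}\label{lem:spring}
  Consider a test-free run between configurations with $m\le K$, which
  follows a scheme of size at most $K$ with at most two cycles. It can be
  replaced either
  \begin{enumerate}
  \item by at most two runs that follow springs of size $K^{O(1)}$, or
  \item by two runs that meet in a configuration with $d\le K^2+K$, each
    following a scheme of size $K^{O(1)}$ with at most two cycles.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Assume $K\ge2$. Let the path be $\alpha\beta^e\gamma\delta^f\eta$, and
  let $(a,u)$ and $(b,v)$ be the effects of $\beta$ and $\delta$. The
  bounds on $m$ give $eu\ge-2K$ and $|eu+fv|\le2K$.

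  \emph{(Case 1: $eu\le5K^2$.)} Cut the run after $\beta^e$. The numbers
  $|eu|$ and $|fv|$, and the value of $m$ at the cut, are at most
  $5K^2+2K$. Consider either half. If its cycle is used and has effect
  $0$ on $m$, we keep one iteration fixed and obtain a spring with one
  empty cycle. Otherwise the half has length $O(K^3)$, and it is a spring
  with two empty cycles.

  From now on $eu>5K^2$. Then $u>0$, $v<0$ and $f>3K$. We use the
  following observation.
  \begin{quote}
    $(*)$ If $f'\ge3K$ and $e'u+f'v\ge eu+fv$, then $e'\ge1$, and
    $\alpha\beta^{e'}\gamma\delta^{f'}\eta$ keeps $m$ nonnegative.
  \end{quote}
  Indeed, $e'u\ge3K-2K>0$. The prefix $\alpha\beta$ is as before, and
  later iterations of $\beta$ are higher. The suffix $\delta\eta$ is at
  least as high as before, and earlier iterations of $\delta$ are higher.
  The path $\gamma$ ends with $m\ge f'\ge|\gamma|$.

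  \emph{(Case 2: not $a<0<b$.)} Subtract $(|v|,u)$ from $(e,f)$ as often
  as possible while keeping the second exponent at least $3K$. The result
  $(e_0,f_0)$ has $f_0<4K$ and $e_0\le4K^2+2K$. By $(*)$, the family
  $\alpha\beta^{e_0}(\beta^{|v|})^t\gamma(\delta^{u})^t\delta^{f_0}\eta$
  is a spring, and the run follows it.

  It remains to treat $a<0<b$. Adding $(b,|a|)$ to $(e,f)$ preserves the
  last value of $d$, and changes the last value of $m$ by $w=bu+|a|v$. It
  lowers $d$ at the end of the first block by $|a|b\le K^2$.

  \emph{(Case 3: $a<0<b$ and $w\ge0$.)} Add $(b,|a|)$ until the first
  block ends with $d\le K^2+K$. If anything was added, the block ends
  with $d>K$, so $d$ stays nonnegative. So does $m$, by $(*)$. Remove the
  surplus of $m$ by losses at the end. Cutting after the first block
  gives the second alternative.

  \emph{(Case 4: $a<0<b$ and $w<0$.)} Subtract $(b,|a|)$ as often as
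  possible while keeping the second exponent at least $3K$, and call the
  result $(e',f')$. This raises $d$ between the two blocks, and $(*)$
  applies. Remove the surplus of $m$ by losses. Since $f'<4K$, the new
  run follows a scheme of size at most $5K^2$, whose cycles are $\beta$
  and the loss. The loss has effect $0$ on $d$. So Case~1 or Case~2
  applies, with $5K^2$ in place of $K$.
\end{proof}

The next lemma is a standard pumping argument.

\begin{lemma}\label{lem:walk}
  Consider a directed graph with $N$ vertices and integer weights of
  absolute value at most $W$. For every walk there is a walk
  $\mu\nu^e\xi$ with the same endpoints and weight, where $\nu$ is a
  simple cycle or is empty, and $|\mu\nu\xi|$ is polynomial in $N$ and
  $W$.
\end{lemma}
\begin{proof}
  Mark the first visit to each vertex, and remove simple cycles from the
  stretches delimited by the marks. What remains has length at most $N^2$
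  and visits the same vertices. Any simple cycles on these vertices can
  be inserted into it. Take a smallest multiset of such cycles with the
  required total weight, using a single cycle for each weight. The
  weights are nonzero and have absolute value at most $NW$.

  Two different weights $w,w'$ cannot both occur $NW$ times or more. If
  their signs differ, $|w'|$ copies of $w$ cancel $|w|$ copies of $w'$.
  If their signs agree and $|w|<|w'|$, then $|w'|$ copies of $w$ can be
  replaced by $|w|$ copies of $w'$. So all the cycles but one are used
  fewer than $NW$ times.
\end{proof}

\begin{proposition}\label{prop:normal}
  There is a polynomial $G$ such that every run from $(q_{in},0,0)$ to
  $(q_{out},0,0)$ can be replaced by a concatenation of runs between
  configurations with $d\le G$, each following a scheme of polynomial
  size with at most six cycles.
\end{proposition}
\begin{proof}
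  Cut the run before and after every test. All the cuts are on the
  border. Apply Lemma~\ref{lem:cut} to the test-free parts. Then apply
  Lemma~\ref{lem:spring} to those of the resulting parts that have
  $m\le H$ at both ends. A test of $m$ is a spring with empty cycles. So,
  for some polynomial $R$, the run is now a concatenation of
  \emph{pieces} with two properties. Each piece follows a scheme of size
  at most $R$ with at most two cycles. Each piece follows a spring of
  size $R$ or has an endpoint with $d\le R$.

  Define a weighted graph whose \emph{main} vertices are the pairs
  $(q,m)$ with $m\le R$. For each combination of source, target, $c$ and
  $g$ that is realised by a spring of size $R$, fix one such spring and
  add a fresh vertex. This vertex has an edge of weight $c$ from the
  source, a loop of weight $g$, and an edge of weight $0$ to the target.
  The graph has polynomial size. Let $\Lambda$ be the bound of
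  Lemma~\ref{lem:walk} for it, and put $G=R+\Lambda R$.

  Consider the pieces between two consecutive cuts with $d\le G$. If
  there are at most two, we are done. Otherwise, all but the first and
  the last follow springs, and together they give a walk in the graph.
  Its weight is the change in $d$, and $d>G$ at both of its ends. Replace
  it by $\mu\nu^e\xi$. Along the new walk, $d$ never falls more than
  $\Lambda R$ below the smaller of its first and last values, so it stays
  above $R$. Hence all the springs on the new walk can be executed.

  If $\nu$ is the loop of a spring, the resulting path follows a scheme
  of polynomial size with two cycles. Otherwise we may rotate $\nu$ to
  start at a main vertex, and it expands to a single cycle of polynomial
  length. The first and the last piece add at most four cycles.
\end{proof}

\subparagraph{Algorithm.}
We show that unreachability of $(q_{out},0,0)$ is in \NP. For each pair
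$s=(q,d)$ with $d\le G$, introduce a \emph{threshold}
$\theta_s\in\Nat\cup\{\infty\}$. Require $\theta_{(q_{in},0)}\ge1$ and
$\theta_{(q_{out},0)}=0$. For every scheme within the bounds of
Proposition~\ref{prop:normal} and all $s,s'$, require also
\begin{equation}\label{eq:closed}
  \text{if a run from $(s,m)$ to $(s',m')$ follows the scheme and
  $m<\theta_s$, then $m'<\theta_{s'}$.}
\end{equation}
If such thresholds exist, the target is unreachable by
Proposition~\ref{prop:normal}. Conversely, the reachable values of $m$ at
$s$ form a downward closed set $\{m\mid m<\theta_s\}$. If the target is
unreachable, these thresholds satisfy all the requirements.

It remains to express~\eqref{eq:closed} concisely. The values $(d,m)$
from which a path can be executed form a product of two sets. Each is
empty, a singleton $\{k\}$ or an interval $[k,\infty)$, with $k$ at most
the length of the path. The \emph{summary} of the path consists of this
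product, its effect, and its first and last states. Paths of polynomial
length have polynomially many summaries. They can be listed in polynomial
time, by induction on the length.

For $e\ge1$, the path $\beta^e$ can be executed if and only if its first
and last iterations can. So~\eqref{eq:closed} depends only on the
summaries of the at most thirteen paths in the scheme, and there are
polynomially many conditions to consider.

Guess which thresholds are infinite. In each condition, distinguish which
exponents are zero. A violation is then expressed by an existentially
quantified conjunction of boundedly many linear constraints. It has at
most eight bound variables, namely $m$, $m'$ and the exponents, and its
coefficients have polynomial magnitude. One step of Cooper's quantifier
elimination~\cite{Coo72} turns such a conjunction into a disjunction of
polynomially many conjunctions of the same kind, with congruences allowed
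as constraints. So all the bound variables can be eliminated in
polynomial time.

The requirements now form a quantifier-free Presburger formula of
polynomial size in the finite thresholds. Its satisfiability is in
\NP~\cite{BT76}. The machine of Proposition~\ref{prop:reduction} has
polynomial size for unary constants and exponential size for binary
constants. This proves the upper bounds of Theorem~\ref{thm:two}.

\subparagraph{Lower bound.}
We use the clocks as $x=d+m$ and $y=m$, where $d\in\Nat$ and $m$ is now
real. Adding constants to $d$ and $m$ is an update of the required form.
A diagonal guard keeps $d\ge0$, and diagonal guards compare $d$ with
constants. The guard $y\le0$ tests $m=0$. A delay increases $m$ and
leaves $d$ unchanged.

An \emph{operation} is a function $o(z)=p'\lceil(z-c)/p\rceil+c'$, where
$0\le c<p\le3$, $1\le p'\le3$ and $0\le c'\le2$. Operations are monotone
and map $\Nat$ to $\Nat$. Given a constant $K$ with $d<K$, we implement
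$o$ by
\begin{align*}
  &\ins{repeat}\ \{d:=d+K;\ m:=m-p\};\quad m:=m-c;\quad \ins{test}\ m=0;\\
  &\ins{repeat}\ \{d:=d-K;\ m:=m+p'\};\quad \ins{test}\ d<K;\quad m:=m+c'.
\end{align*}
The two loops run equally often, so $d$ is restored. If $m\ge z$ at the
start, they run at least $\lceil(z-c)/p\rceil$ times, and $m\ge o(z)$ at
the end. If $m=z\in\Nat$, the value $o(z)$ is attained by a suitable
delay at the start.

Let $k_0$ be a power of $p\in\{2,3\}$ and let $0\le r\le s<k_0$. Define
\[
  f_{k_0,r,s}(z)=k_0\lceil(z-s)/k_0\rceil+r .
\]
This function is a composition of operations. First apply
$\lceil(z-c)/p\rceil$ for the base-$p$ digits $c$ of $s$, least
significant first. Then apply $pz+c$ for the digits $c$ of $r$, most
significant first. In both passes we use $\log_p k_0$ digits. For
$z\in\Nat$, we have $f_{k_0,r,s}(z)<z$ if and only if
$(z\bmod k_0)\in(r,s]$. We say that the function \emph{forbids} this
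interval modulo $k_0$.

We reduce from the following form of subset sum, which is \NP-complete
under logarithmic space reductions. Given integers $c_1,\dots,c_k$, does
some nonempty subfamily have sum $0$? Choose $\ell\ge1$, of polynomial
magnitude, with $3^\ell>\sum_t|c_t|$. Put $A_t=4^{(t-1)\ell}$, and let
$w_t\in[1,3^\ell]$ satisfy $w_tA_t\equiv c_t\pmod{3^\ell}$.

Let $f_1,\dots,f_{2k+1}$ be the functions that forbid $(0,3^\ell-1]$
modulo $3^\ell$ and, for $1\le t\le k$, the intervals
\[
  (A_t-1,\ w_tA_t-1]\quad\text{and}\quad((w_t+1)A_t-1,\ A_{t+1}-1]
  \qquad\text{modulo }A_{t+1}.
\]
Let $f_0$ be the function with $k_0=A_{k+1}$ and $r=s=k_0-1$. It forbids
nothing, and $f_0(0)=A_{k+1}-1$.

\begin{lemma}\label{lem:subset}
  Consider an automaton that starts with $m=0$, implements $f_0$, then
  implements any sequence of the functions $f_j$, and finally tests
  $m=0$. It has an accepting run iff no nonempty subfamily has sum $0$.
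\end{lemma}
\begin{proof}
  Call $z\in\Nat$ \emph{stable} if $f_j(z)\ge z$ for all $j$. A number
  $z<A_{k+1}$ is stable iff $3^\ell$ divides $z$ and, for each $t$, its
  $t$-th digit in base $4^\ell$ is $0$ or $w_t$. This means that
  $z=\sum_{t\in I}w_tA_t$ for a set $I$ with
  $\sum_{t\in I}c_t\equiv0\pmod{3^\ell}$, that is, with
  $\sum_{t\in I}c_t=0$. Moreover, $z>0$ iff $I$ is nonempty.

  If some $z$ with $0<z<A_{k+1}$ is stable, then by monotonicity $m\ge z$
  after every function, and the test fails. Otherwise, every positive
  integer below $A_{k+1}$ is decreased by some $f_j$, and the automaton
  can bring $m$ down to $0$.
\end{proof}

Writing out the lists of operations in the states, with $K=1$, proves
\coNP-hardness with bounded constants. For binary constants we generate
exponentially long lists inside $d$. We describe them by \emph{programs}
\[
  P\ ::=\ v\mid\neg v\mid\ins{do}(o)\mid P;P\mid P+P\mid
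  \exists v\,P\mid\forall v\,P ,
\]
where $v$ is a Boolean variable and $o$ is an operation. An
\emph{execution} is a sequence of operations, defined as follows. A true
literal does nothing, and a false literal has no execution. The symbols
$;$ and $+$ denote sequence and choice. The program $\exists v\,P$ runs
$P$ with some value of $v$. The program $\forall v\,P$ runs $P$ with
$v=0$ and then with $v=1$. A quantified Boolean formula in negation
normal form is thus a program, which has an execution iff the formula is
true.

\begin{lemma}\label{lem:program}
  From a program $P$ without free variables one can build a two-clock
  gadget in polynomial time, with the following property. When it is
  entered with $d=0$, it can be left only with $d=0$, and the sequences
  of operations that it can implement on the way are exactly the
  executions of $P$.
\end{lemma}
\begin{proof}
  Let $h$ be the nesting depth of the quantifiers. Put $B=|P|2^h+1$ and
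  $K=B^{3h}$, and write $d$ in base $B$. A variable whose quantifier lies
  in the scope of $i$ others owns the digits of weights $V$, $VB$ and
  $VB^2$, where $V=B^{3i}$. The first digit counts claims that the
  variable is false, the second counts claims that it is true, and the
  third holds its value. The digits of a level are zero whenever no
  variable of that level is in scope.

  The gadget follows the syntax of $P$. The literal $\neg v$ adds $V$ to
  $d$, and the literal $v$ adds $VB$. Operations are implemented as
  above. When the body of the quantifier on $v$ ends, the digits of $v$
  are the most significant ones in use, and one of two checks is made.
  \begin{itemize}
  \item Check 0: test $d<VB$, subtract $V$ any number of times, and test
    $d<V$.
  \item Check 1: subtract $VB^2$, subtract $VB$ any number of times, and
    test $d<V$.
  \end{itemize}
  Recall that $d$ cannot become negative. So each check can succeed iff
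  $v$ has the corresponding value and no contrary claim was made. It then
  clears the digits of $v$ and preserves the lower digits.

  For $\exists v$, add $0$ or $VB^2$ on entry, and exit after either
  check. For $\forall v$, enter with value $0$. After Check~0 add $VB^2$
  and run the body again, and after Check~1 exit.

  As long as no digit has overflowed, the body of a quantifier is run at
  most twice per entry, so at most $|P|2^h<B$ literals have been visited.
  Hence no digit ever overflows, and $d<K$ outside the operations. Every
  claim is verified before the gadget is left, which proves the lemma.
\end{proof}

Let a language in \NEXP\ and an input word of length $N$ be given. By
padding, membership reduces to an instance $c_1,\dots,c_k$ of exponential
size, each bit of which is computable in space polynomial in $N$.

The number $w_t$ is the residue of
$c_t\,((3^\ell+1)/2)^{2(t-1)\ell}$ modulo $3^\ell$, taken in
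$[1,3^\ell]$. Iterated multiplication and division are computable in
logarithmic space~\cite{HAB02}. So the $i$-th operation of $f_j$ is also
computable in space polynomial in $N$. Pad with the operation
$z\mapsto\lceil z\rceil$, so that there are $2^h$ lists of $2^h$
operations each, for some $h$ polynomial in $N$.

For each operation $o$, we can construct in polynomial time a quantified
Boolean formula $\psi_o$ in the bits of $j$ and $i$, saying that the
$i$-th operation of the $j$-th list is $o$~\cite{SM73}. With $i_1$ as the
most significant bit, the executions of
\[
  \exists j_1\cdots\exists j_h\ \forall i_1\cdots\forall i_h\
  \textstyle\sum_o\bigl(\psi_o;\ins{do}(o)\bigr)
\]
are exactly the lists. Inserting $\neg j_1;\dots;\neg j_h$ before the
universal quantifiers gives a program for $f_0$ alone. By
Lemma~\ref{lem:program}, we obtain the automaton of
Lemma~\ref{lem:subset} in time polynomial in $N$. It has an accepting run
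iff the input word is not in the language. This proves \coNEXP-hardness
and completes the proof of Theorem~\ref{thm:two}.

\section{Conclusion}\label{sec:conclusion}

We have determined which profiles of updates and guards have a decidable
reachability problem, and shown that the threshold in the number of
clocks lies between two and three. In both settings the border lies
strictly beyond finite simulations. The dichotomy is about classes, so
the static analysis of~\cite{GMS20} remains useful for individual
automata whose profile is not tame.

Several questions remain. We have not classified the tame profiles by
complexity, and Lemma~\ref{lem:copy} gives no bound for machines with
copy. Our lower bound for two clocks uses both increments and diagonal
guards, and the problem may be easier without one of them. Profiles could
also be extended to nondeterministic updates. Finally, it would be
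valuable to combine zones with the thresholds of
Section~\ref{sec:complexity}, so as to obtain a practical algorithm for
the new decidable classes.

\end{document}
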